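\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F_2}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\KM}{K^{\mathrm M}}
\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\tp}{{\mathrm{top}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}

\begin{document}

\title[Logarithmic forms on a fourfold]{The algebra of logarithmic forms
on a fourfold in characteristic two is Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We show that the Milnor ring modulo~$2$ of a field $F$ of
characteristic~$2$ with $[F:F^2]\le16$ is Koszul, together with each of
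its ideals generated by a symbol.
 This proves the $K(\pi,1)$-conjecture for Tate motives with
$\Z/2$-coefficients over the function fields of dimension at most four
in characteristic~$2$.
 It also proves the Koszulity conjecture modulo~$2$ for the henselian
discrete valuation fields of characteristic zero with such residue fields.
\end{abstract}

\maketitle

\section*{Introduction}

 Among the closed differential forms of a field $F$ of
characteristic~$p$ there is the subring $\nu(F)$ generated by the forms
$\dlog a=da/a$.
 By the theorem of Bloch, Gabber, and Kato~\cite{Kato,BK}, it is
isomorphic to the Milnor ring $\KM(F)/p$.
 Our subject is the Koszul property of this ring for $p=2$.

 The Koszulity conjecture, which goes back to~\cite{PV}, predicts that
$\KM(F)/l$ is Koszul whenever $F$ contains a primitive $l$-th root of
unity.
 The same is expected when $l$ is the characteristic of~$F$.
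 In both situations Koszulity is equivalent to the $K(\pi,1)$-conjecture
for Tate motives with $\Z/l$-coefficients~\cite{Partin}.
 For $l=\operatorname{char}F$, in view of~\cite{GL}, the latter says
that the Ext groups in the abelian category of mixed Tate motives over
$F$ compute the motivic cohomology.
 The main published cases are the local and global fields~\cite{Pnum}
and the fields whose maximal pro-$l$ Galois groups are of elementary
type~\cite{MPQT}.
 Positselski~\cite{P} proved Koszulity of the algebra of closed forms in
a disk, offering it as a tractable relative of the conjecture.
 His argument uses the freeness of the de~Rham complex and its cohomology
over an exterior algebra.
 For a function field it does not reach $\nu(F)$, which is the kernel of
the operator $1-C$ on closed forms, $C$ being the Cartier operator.
 The cokernel of $1-C$ is large; its component of degree~$1$ is
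the $p$-torsion of the Brauer group.

 We prove that \emph{$\KM(F)/2$ is Koszul for every field $F$ of
characteristic~$2$ with $[F:F^2]\le16$}.
 This covers the function fields of all varieties of dimension at most
four over perfect fields of characteristic~$2$, and gives
the $K(\pi,1)$-conjecture with $\Z/2$-coefficients for them.
 We also prove that every ideal generated by a symbol is a Koszul module.
 For symbols of degree~$1$, this is the analogue in characteristic~$2$ of
Module Koszulity Conjecture~2 of~\cite{Pnum}.
 In the last section we deduce that \emph{$H^*(G_E,\Z/2)$ is Koszul for
every henselian discrete valuation field $E$ of characteristic zero with
such a residue field}.
 These are cases of the conjecture in its original form, in cohomological
dimension up to six.

 The proof rests on an elementary fact: in characteristic~$2$,
the inverses of the points of an affine space over the field of squares,
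taken together with zero, form an additive group.
 Such affine spaces define a family of modules which contains
the annihilators of elements of degree~$1$.
 The nonzero elements of the top degree in these modules factor uniquely
through every intermediate field.
 We use this to convert Lusztig's resolution~\cite{Lus} of a vector space
over~$\F$ into a complex of modules with controlled syzygies.

 Several ingredients are borrowed.
 The normal form in Section~\ref{triangular} is a variant of Kato's
lemma~\cite{Kato} and uses the reduction of Bass and Tate~\cite{BT}.
 Results on generation of annihilators in degree~$1$ are discussed
in~\cite{Sc}.
 The affine parametrization of the top forms is close to the description
of bilinear Pfister forms by unital linear functionals in~\cite{GP};
for their common factors, see~\cite{Ch}.
 Induction along a family of ideals is the idea of the Koszul filtrations
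of~\cite{CTV}.

 We do not settle the conjecture for all fields of characteristic~$2$,
and we prove nothing about odd primes.
 Sections~\ref{triangular} and~\ref{top} are valid in every dimension.
 The restriction to dimension four comes from a single estimate, which is
identified at the end of Section~\ref{module}.

\section{Triangular Symbols} \label{triangular}

 In the first three sections we fix a field $K$ of characteristic~$2$ and
a finite extension $\widetilde K$ of $K$ with $\widetilde K^2\subset K$.
 All fields are assumed to lie between $K$ and~$\widetilde K$.
 For $M\subset F$ one has $[F:M]=2^d$.
 We call $d=\rk(F/M)$ the \emph{rank}, and call any $d$ elements
$x_1,\dots,x_d$ generating $F$ over $M$ a \emph{basis}.
 The algebra $\Omega_{F/M}$ of relative differential forms is the exterior
algebra over $F$ on $dx_1,\dots,dx_d$.
 It is commutative.

 Let $A(F/M)\subset\Omega_{F/M}$ be the graded subring generated by
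the forms $\dlog a$, \ $a\in F^*$.
 An intermediate field $M\subset F'\subset F$ gives an inclusion
$A(F'/M)\subset A(F/M)$ and a surjection $A(F/M)\rarrow A(F/F')$.
 Kato's theorem~\cite{Kato} says that $\KM(F)/2\simeq A(F/F^2)$.

 A subset of a field is called \emph{admissible} if it is a nonempty
$K$-affine subspace not containing zero.
 For two different points $c$, $c'$ of an admissible set one has
\begin{equation} \label{inverse}
 \frac1c+\frac1{c'}=\frac1{c''},\qquad
 c''=\frac{c'^2}{(c+c')^2}\,c+\frac{c^2}{(c+c')^2}\,c'.
\end{equation}
 The two coefficients lie in $K$ and add up to~$1$.
 So the inverses of the points of an admissible set, together with zero,
form an additive group.
 For an admissible $\B\subset M$, define the graded $A(F/M)$-module
$$
 P_\B(F/M)=\sum\nolimits_{b\in\B}b^{-1}A(F/M)\ \subset\ \Omega_{F/M}.
$$
 Thus $P_{\{1\}}(F/M)=A(F/M)$.
 The components of degree $\rk(F/M)$ are denoted by $A(F/M)^\tp$ and
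$P_\B(F/M)^\tp$.
 The shift of grading is $Y(r)_j=Y_{j-r}$.

 Choose a basis and put $L_s=M(x_1,\dots,x_s)$.
 A \emph{triangular symbol of type} $S\subset\{1,\dots,d\}$ is a form
$$\textstyle
 b^{-1}\prod_{s\in S}\dlog y_s,\qquad b\in\B,\quad
 y_s\in L_s\setminus L_{s-1}.
$$
 Order the types by the value of $\sum_{s\in S}2^s$.
 A triangular symbol of type $S$ is a nonzero multiple of
$\prod_{s\in S}dx_s$ plus a combination of monomials of smaller types.
 Hence symbols of pairwise different types are linearly independent.

 Each $y_s$ is uniquely written as $u_s(x_s+\lambda_s)$ with
$u_s\in L_{s-1}^*$ and $\lambda_s\in L_{s-1}$.
 For $S=\{1,\dots,d\}$ the symbol is equal to
\begin{equation} \label{topform}
 \frac{dx_1\dotsm dx_d}{b\,(x_1+\lambda_1)\dotsm(x_d+\lambda_d)}.
\end{equation}
 The denominators in~\eqref{topform} run, without repetitions, over
the admissible set $\B_d$ defined by $\B_0=\B$ and
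$\B_s=\B_{s-1}x_s+L_{s-1}$.
 By~\eqref{inverse}, \emph{the sum of two triangular symbols of the top
type is either zero or again such a symbol}.

\begin{lem}
 Let $Q$ be a graded $A(F/M)$-module generated by elements $[b]$, \
$b\in\B$, of degree zero, and let $Q\rarrow P_\B(F/M)$ be a morphism
taking $[b]$ to~$b^{-1}$.
 Assume that it is injective on $\sum_b A(F'/M)^\tp[b]$ for every
field $M\subset F'\subset F$.
 Then it is an isomorphism.
 Moreover, every element of $P_\B(F/M)$ is a sum of triangular symbols of
pairwise different types.
\end{lem}

\begin{proof}
 Define triangular symbols in $Q$ by writing $[b]$ in place of~$b^{-1}$.
 For $\lambda\ne\lambda'$ in $L_{s-1}$, put $u=\lambda+\lambda'$.
 The elements $(x_s+\lambda)/u$ and $(x_s+\lambda')/u$ differ by~$1$,
so the product of their logarithmic differentials is zero.
 In other words,
$$
 \dlog(x_s+\lambda)\,\dlog(x_s+\lambda')=
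 \dlog u\,\bigl(\dlog(x_s+\lambda)+\dlog(x_s+\lambda')\bigr).
$$
 Therefore $A(L_s/M)$ is generated as an $A(L_{s-1}/M)$-module by $1$ and
the forms $\dlog(x_s+\lambda)$.
 By induction, $\sum_b A(L_s/M)[b]$ is spanned by the triangular symbols
with types contained in $\{1,\dots,s\}$.
 In particular, triangular symbols span~$Q$.
 It also follows that multiplying $y_s$ by an element of $L_{s-1}^*$
changes a symbol of type $S$ by a sum of symbols of smaller types.

 Take two symbols of type $S$ in $Q$, with entries $y_s$ and~$y'_s$.
 Modulo smaller types, we can rescale the entries as above so that
$y'_s\in\{y_s,\,y_s+1\}$ for every $s\in S$.
 The elements $y_s$, \ $s\in S$, form a basis of a field $F'$ over~$M$,
and both symbols are triangular of the top type for this basis.
 The sum of their images in $P_\B(F'/M)$ is zero or a triangular symbol
of the top type for the same basis.
 By the injectivity assumption, this relation already holds in~$Q$.
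 The resulting symbol is triangular of type $S$ for the original basis.

 Working down from the largest type, we write any element of $Q$ as
a sum of symbols of pairwise different types.
 Their images are linearly independent, so the surjection
$Q\rarrow P_\B(F/M)$ is injective.
 The last assertion is the case $Q=P_\B(F/M)$.
\end{proof}

\begin{cor}
\textup{(a)} For $z\in F\setminus M$ there is an exact sequence of\/
$A(F/M)$-modules
$$
 0\rarrow P_{\B z+M}(F/M(z))(1)\overset{dz}\rarrow P_\B(F/M)
 \rarrow P_\B(F/M(z))\rarrow0.
$$

\textup{(b)} For $M\subset M'\subset F$, the kernel of
$A(F/M)\rarrow A(F/M')$ is the ideal generated by $A(M'/M)_1$.

\textup{(c)} For $M\subset M'\subset F$, multiplication induces
a bijection
$$
 \bigl(P_\B(M'/M)^\tp\setminus0\bigr)\times
 \bigl(A(F/M')^\tp\setminus0\bigr)\rarrow P_\B(F/M)^\tp\setminus0.
$$
 Two nonzero elements of $A(F/M')^\tp$ whose ratio lies in $M'$ are equal.
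\end{cor}

\begin{proof}
 (a) Choose a basis with $x_1=z$.
 Multiplication by $dz$ embeds $\Omega_{F/M(z)}$ into $\Omega_{F/M}$.
 The image of the left term is
$\sum b^{-1}\dlog(z+\lambda)\,A(F/M)$, the sum being over $b\in\B$ and
$\lambda\in M$.
 It maps to zero in the right term and contains all the triangular symbols
with $1\in S$.
 The symbols with $1\notin S$ map to triangular symbols of the same types
for the basis $x_2,\dots,x_d$ of $F/M(z)$.
 Exactness now follows from Lemma.

 (b) Apply (a) with $\B=\{1\}$ along a basis of $M'/M$.

 (c) The multiplication is well defined by~(b).
 By Lemma, the nonzero top elements are exactly
the forms~\eqref{topform}.
 A basis of $F/M$ extending a basis of $M'/M$ gives the bijection.
 For $A(F/M')$, every denominator in~\eqref{topform} has
the coefficient~$1$ at the top monomial of the basis of $F/M'$.
 This proves the last assertion.
\end{proof}

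\section{Syzygies in the Top Degree} \label{top}

 We begin with the resolution from~\cite[Chapter~1]{Lus}, for which
a short proof is available.

\begin{lem}
 One can assign a vector space $D(E)$ to every nonzero finite-dimensional\/
$\F$-vector space $E$, functorially for isomorphisms, so that for
every\/ $\F$-vector space $V$ there is an exact sequence
$$
 \dotsb\rarrow\bigoplus_{E\subset V,\ \dim E=2}D(E)\rarrow
 \bigoplus_{E\subset V,\ \dim E=1}D(E)\rarrow V\rarrow0,
$$
functorial for injective linear maps in~$V$.
\end{lem}

\begin{proof}
 Let $V$ be finite-dimensional.
 Consider the functor $\tau(U)=U$ on the poset of its subspaces.
 Choose a complete flag $(V_j)$ and filter $\tau$ by the subfunctors
$U\cap V_j$.
 The $j$-th quotient takes the value $\F$ when the set
$U\cap(V_j\setminus V_{j-1})$ is nonempty, and is zero otherwise.
 It is resolved by the chain complex of the simplex on this set of
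vertices.
 The $i$-th term of that complex is a projective functor generated at
subspaces of dimension at most $i+1$.
 Hence the $i$-th term of the minimal projective resolution of $\tau$ is
also generated in dimensions at most $i+1$.

 Since $\tau(0)=0$, minimality shows that the $i$-th syzygy $\tau_i$
vanishes in dimensions at most~$i$.
 So the $i$-th term is $U\mapsto\bigoplus\tau_i(E)$, the sum being over
$E\subset U$ with $\dim E=i+1$.
 This inductive description involves no choices and does not depend
on~$V$.
 Put $D(E)=\tau_i(E)$.
 The general case follows by taking the union of the finite-dimensional
subspaces.
\end{proof}

 Fix $M\subset F$ and write $|F'|=\rk(F'/M)$ for the intermediate fields.
 Let $\E$ be the category whose objects are these fields.
 Its morphisms $F'\to F''$ are the nonzero elements of $A(F''/F')^\tp$
when $F'\subset F''$, and there are no others.
 The composition is the multiplication from part~(c) of Corollary in
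Section~\ref{triangular}.
 An \emph{$\E$-module} is a covariant functor from $\E$ to $\F$-vector
spaces.
 The \emph{free} module with a generator at $F'$ is
$F''\mapsto\F[\E(F',F'')]$.

 Every nonidentity morphism increases the rank, and the ranks are bounded.
 So $\E$-modules have minimal free resolutions, and the generators of
their terms are computed by the functors Tor with simple modules.
 Say that a module has \emph{level\/ $\le m$} if it has a free resolution
whose $i$-th term is generated at fields $F'$ with $|F'|\le m+i$.
 This is a vanishing condition on those Tor groups.
 Consequently, it is preserved by direct sums, and the kernel of
a surjection between two modules of level $\le m$ has level $\le m+1$.

\begin{thm}
 For any admissible $\B\subset M$, the $\E$-module
$F'\mapsto P_\B(F'/M)^\tp$ has level\/ $\le0$.
\end{thm}

\begin{proof}
 The morphisms of $\E$ act by injective maps, so Lemma provides
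a resolution of this module.
 Its $r$-th term is
$$
 F'\longmapsto\bigoplus\nolimits_{E\subset P_\B(F'/M)^\tp,\ \dim E=r+1}
 D(E).
$$
 We claim that this term is free and generated in ranks at most~$r$.

 The forms of the top degree constitute a line over~$F'$.
 Let $M_E\subset F'$ be the field generated over $M$ by the ratios of
the nonzero elements of~$E$.
 It suffices to use the ratios of the vectors of a basis of $E$ to
the first one, so $|M_E|\le r$.
 By part~(c) of Corollary, each nonzero $\omega\in E$ factors uniquely as
$\omega_0\sigma$ with $\omega_0\in P_\B(M_E/M)^\tp$ and
$\sigma\in\E(M_E,F')$.
 If $\omega'=\omega'_0\sigma'$ is another such element, then
$\omega/\omega'$ and $\omega_0/\omega'_0$ lie in~$M_E$.
 Hence so does $\sigma/\sigma'$, and the same Corollary gives
$\sigma=\sigma'$.

 Thus $E=E_0\sigma$ for a unique subspace $E_0\subset P_\B(M_E/M)^\tp$
and a unique morphism $\sigma\colon M_E\to F'$.
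 The action of $\E$ does not change the ratios.
 So the $r$-th term is freely generated by the spaces $D(E_0)$, where
$E_0$ runs over the $(r+1)$-dimensional subspaces of $P_\B(M_0/M)^\tp$
with $M_{E_0}=M_0$, and $M_0$ runs over the intermediate fields.
\end{proof}

 For an intermediate field $M'$, let $T_{M'}$ be the $\E$-module taking
$F'\supset M'$ to $A(F'/M')^\tp$ and all the other fields to zero.

\begin{cor}
 The module $T_{M'}$ has level\/ $\le|M'|$.
\end{cor}

\begin{proof}
 Apply Theorem to $M'\subset F$ and $\B=\{1\}$.
 Free modules over the subcategory of fields containing $M'$ remain free
when extended by zero.
\end{proof}

\section{Module Koszulity} \label{module}

 Let $A$ be a nonnegatively graded algebra with $A_0=\F$, and let $Y$ be
a nonnegatively graded $A$-module.
 No finiteness conditions are imposed (cf.~\cite{PV,Pbogom}).
 We write $\reg_AY\le m$ if $\Tor^A_{ij}(\F,Y)=0$ for $j>i+m$, where $i$
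is the homological and $j$ the internal degree.
 The algebra is \emph{Koszul} if $\reg_A\F\le0$, and a module $Y$ over
a Koszul algebra is \emph{Koszul} if $\reg_AY\le0$.
 For an exact sequence $0\to Y'\to Y\to Y''\to0$ one has
\begin{equation} \label{regularity}
 \reg Y\le\max(\reg Y',\,\reg Y''),\qquad
 \reg Y''\le\max(\reg Y,\,\reg Y'-1).
\end{equation}
 In particular, over a Koszul algebra, a module concentrated in
degrees $\le m$ has regularity $\le m$.

\begin{lem}
 Let $A\rarrow\bar A$ be a surjection of graded algebras whose kernel $I$
satisfies $I^2=0$.
 Assume that $\bar A$ is Koszul and $I\simeq J(1)$ for a Koszul
$\bar A$-module~$J$.
 Then $A$ is Koszul, and every Koszul $\bar A$-module is a Koszul
$A$-module.
\end{lem}

\begin{proof}
 We prove by induction on $i$ that $\Tor^A_i(\F,Y)$ lies in internal
degree~$i$ for all Koszul $\bar A$-modules~$Y$.
 This is clear for $i=0$.
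 For $i>0$, use the exact sequence $0\to Y'(1)\to\bar A\ot Y_0\to Y\to0$,
in which $Y'$ is Koszul over~$\bar A$.
 It places $\Tor_i^A(\F,Y)$ between $\Tor_i^A(\F,\bar A)\ot Y_0$ and
$\Tor^A_{i-1}(\F,Y'(1))$.
 Moreover, $\Tor_i^A(\F,\bar A)$ embeds into $\Tor_{i-1}^A(\F,J(1))$.
 The induction hypothesis applies to $Y'$ and~$J$.
 The case $Y=\F$ shows that $A$ is Koszul.
\end{proof}

\begin{thm}
 Let $M\subset F$ be an extension of rank~$d$.

\textup{(a)} If $d\le4$, then $A(F/M)$ is a Koszul algebra, and $A(F/M')$
is a Koszul module over it for every $M\subset M'\subset F$.

\textup{(b)} If $d\le3$, then $P_\B(F/M)$ is a Koszul $A(F/M)$-module
for every admissible $\B\subset M$.
\end{thm}

\begin{proof}
 We use induction on~$d$, the case $d=0$ being trivial.

 Let us deduce (a) in rank $d\le 4$ from (a) and~(b) in rank $d-1$.
 Take $z\in F\setminus M$.
 By part~(a) of Corollary in Section~\ref{triangular}, the kernel of
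$A(F/M)\rarrow A(F/M(z))$ is $P_{z+M}(F/M(z))(1)$.
 It consists of multiples of $dz$, so its square is zero.
 By Lemma, $A(F/M)$ is Koszul.
 If $M'\ne M$, choose $z$ in~$M'$.
 Then $A(F/M')$ is Koszul over $A(F/M(z))$, and hence over $A(F/M)$.

 It remains to deduce (b) in rank $d\le3$ from (a) in the same rank.
 We will resolve the modules $P_\B(F'/M)$ for all the intermediate fields
$F'$ at once, keeping the notation of Section~\ref{top}.
 A \emph{system} $Y$ consists of graded $A(F'/M)$-modules $Y(F')$,
concentrated in the degrees $0,\dots,|F'|$, and compatible
$A(F'/M)$-linear maps $Y(F')\rarrow Y(F'')$ for $F'\subset F''$.
 Systems form an abelian category.

 Put $Y^\tp(F')=Y(F')_{|F'|}$.
 The space $Y^\tp(M')$ is annihilated by $A(M'/M)_1$.
 So, by part~(b) of Corollary in Section~\ref{triangular}, multiplication
defines maps
$$
 Y^\tp(M')\ot A(F'/M')(|M'|)\rarrow Y(F'),\qquad M'\subset F',
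$$
where the first factor is regarded as an ungraded vector space.
 These maps make $Y^\tp$ an $\E$-module, and the functor
$Y\mapsto Y^\tp$ is exact.
 For $r\ge0$ they also give a morphism of systems $S_r(Y)\rarrow Y$, where
$$
 S_r(Y)(F')=\bigoplus\nolimits_{M'\subset F',\ |M'|\le r}
 Y^\tp(M')\ot A(F'/M')(|M'|).
$$
 The $\E$-module $S_r(Y)^\tp$ is a direct sum of copies of the modules
$T_{M'}$ with $|M'|\le r$.
 So it has level $\le r$ by Corollary in Section~\ref{top}.

 Start from the system $Y_0(F')=P_\B(F'/M)$, and define $S_r=S_r(Y_r)$,
$Y_{r+1}$, and $C_r$ inductively by the exact sequences
\begin{equation} \label{fourterm}
 0\rarrow Y_{r+1}\rarrow S_r\rarrow Y_r\rarrow C_r\rarrow0.
\end{equation}
 By Theorem in Section~\ref{top}, $Y_0^\tp$ has level $\le0$.
 If $Y_r^\tp$ has level $\le r$, it is generated in ranks $\le r$.
 Then $S_r^\tp\rarrow Y_r^\tp$ is surjective, and $Y_{r+1}^\tp$ has
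level $\le r+1$.
 Thus $C_r^\tp=0$ for all~$r$.
 In particular, $C_r(F)$ is concentrated in degrees $\le d-1$.

 We have $C_0=0$, because $P_\B(F'/M)$ is generated in degree zero.
 Let us show that $C_1(F)=0$.
 The cokernel $Q$ of $S_1\rarrow S_0$ fits into an exact sequence
$0\to C_1\to Q\to Y_0\to0$.
 The module $Q(F)$ is generated by the classes $[b]$ of the elements
$b^{-1}\ot1$.
 Since $C_1^\tp=0$, the composition $Q^\tp(F')\to Q(F)\to P_\B(F/M)$ is
injective for every~$F'$.
 So the assumption of Lemma in Section~\ref{triangular} is satisfied,
and $Q(F)=P_\B(F/M)$.

 Now evaluate~\eqref{fourterm} at $F$ and compute regularities over
$A(F/M)$.
 By~(a), we have $\reg S_r(F)\le r$ for all~$r$.
 Since $d\le3$, the module $Y_3(F)$ is concentrated in degrees $\le3$ and
$C_2(F)$ in degrees $\le2$.
 Hence $\reg Y_3(F)\le3$ and $\reg C_2(F)\le2$.
 Applying~\eqref{regularity} to~\eqref{fourterm} for $r=2$, $1$, $0$, we
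obtain $\reg Y_2(F)\le2$, then $\reg Y_1(F)\le1$, and finally
$\reg Y_0(F)\le0$.
\end{proof}

\begin{cor}
 Let $F$ be a field of characteristic~$2$ with $[F:F^2]\le16$.
 Then the algebra $\KM(F)/2$ is Koszul.
 The ideal generated by any nonzero symbol $\{y_1,\dots,y_r\}$ is
a Koszul module in the grading shifted by~$r$.
\end{cor}

\begin{proof}
 Take $K=M=F^2$ and $\widetilde K=F$, and use Kato's theorem.
 For a nonzero symbol, the field $M'=F^2(y_1,\dots,y_r)$ has rank $r$
over~$F^2$.
 The annihilator of $\dlog y_1\dotsm\dlog y_r$ in $\Omega_{F/F^2}$ is
the kernel of the map to $\Omega_{F/M'}$.
 So the ideal in question is isomorphic to $A(F/M')(r)$.
\end{proof}

 The assumption $d\le3$ in part~(b) was used only in the last paragraph of
the proof of Theorem.
 The same induction would prove Koszulity for every field of
characteristic~$2$ if one knew that $\reg C_r(F)\le r$ for
$2\le r\le d-2$, for all~$d$.
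 We have not proved this estimate.

\section{Koszulity in Mixed Characteristic} \label{mixed}

 Let $F$ be a field of characteristic~$2$ with $[F:F^2]\le16$.
 Put $\nu=\KM(F)/2$ and $\Omega=\Omega_{F/F^2}$, and let
$Z\subset\Omega$ be the algebra of closed forms.
 The Cartier operator $C$ is $\nu$-linear and identifies the de~Rham
cohomology with~$\Omega$.
 The kernel of $1-C\colon Z\rarrow\Omega$ is~$\nu$~\cite{Kato}.
 Denote its cokernel by~$H$.

 We need two general results of Positselski.
 First, if a Koszul algebra $A$ maps to the algebra of cocycles $Z$ of
a nonnegatively graded DG-algebra, and both the DG-algebra and its
cohomology are Koszul $A$-modules, then $\reg_AZ\le1$
\cite[Lemma and Theorem in Section~1]{P}.
 Second, if a Koszul algebra $A$ maps to a graded algebra $B$ with
$B_0=\F$ and $\reg_AB\le1$, then $B$ is Koszul
(\cite[Theorem~6.1]{Pbogom}; see also~\cite[Section~1]{P}).

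\begin{lem}
 The $\nu$-modules\/ $\Omega$, \ $\Omega/Z$, and $H$ are Koszul.
\end{lem}

\begin{proof}
 For $\Omega$ we use the retract argument of Herzog~\cite{Her}.
 The commutative $F$-algebra $B=F\ot_\F\nu$ is Koszul by
Section~\ref{module}.
 The multiplication map $B\rarrow\Omega$ has an algebra section, taking
$\dlog x_s$ to $1\ot\dlog x_s$ for a basis $(x_s)$ of $F/F^2$.
 Consider $X=F\ot_B^{\mathbb L}\Omega$.
 Resolving the first factor, we make $X$ a complex of $\Omega$-modules.
 Resolving the second one, we see that $X$ is quasi-isomorphic over $B$ to
a complex on which $B$ acts through~$F$.
 Restricting along the section shows that, over~$\Omega$, the complex $X$
is quasi-isomorphic to its homology with the trivial action.
 Therefore
$$
 \Tor^B(F,F)\simeq\Tor^B(F,\Omega)\ot_F\Tor^\Omega(F,F).
$$
 It follows that $\Tor^\nu(\F,\Omega)=\Tor^B(F,\Omega)$ lies on
the diagonal.

 The first result quoted above now gives $\reg_\nu Z\le1$.
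 By~\eqref{regularity}, we get $\reg_\nu(\Omega/Z)\le0$ and
$\reg_\nu(Z/\nu)\le1$.
 The exact sequence $0\to Z/\nu\to\Omega\to H\to0$ shows that
$\reg_\nu H\le0$.
\end{proof}

\begin{thm}
 Let $E$ be a henselian discrete valuation field of characteristic zero
whose residue field $F$ has characteristic~$2$ and satisfies
$[F:F^2]\le16$.
 Then the algebra $H^*(G_E,\Z/2)$ is Koszul.
\end{thm}

\begin{proof}
 We recall the results of Bloch and Kato \cite[Sections~4--5]{BK} (see
also~\cite{Kur}).
 The algebra in question is isomorphic to $R=\KM(E)/2$.
 Let $v$ be the normalized valuation, $\pi$ a uniformizer, and $e=v(2)$.
 Put $U^0=R$.
 For $m>0$, let $U^m\subset R$ be the ideal generated by the classes
$\{1+x\}$ with $v(x)\ge m$.
 This filtration is multiplicative, and $U^m=0$ for $m>2e$.
 Since $\{\pi,\pi\}=\{-1,\pi\}\in U^1$, one has $\gr^0R=\nu\ot\Lambda$,
where $\Lambda$ is the exterior algebra on the class of~$\pi$.
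 The other quotients are
$$
 \gr^mR\simeq
 \begin{cases}
  \Omega(1) & \text{for odd $m$ with $0<m<2e$},\\
  (\Omega/Z)(1)\ot\Lambda & \text{for even $m$ with $0<m<2e$},\\
  H(1)\ot\Lambda & \text{for $m=2e$}.
 \end{cases}
$$
 Under these isomorphisms, the form $x\dlog y_1\dotsm\dlog y_q$
corresponds to the symbol
$\{1+c_m\tilde x,\tilde y_1,\dots,\tilde y_q\}$.
 Here tildes denote liftings, $c_m=\pi^m$ for $m<2e$, and $c_{2e}=4$.
 So the first isomorphism is $\nu$-linear and the other two are
$\nu\ot\Lambda$-linear.

 The algebra $\nu\ot\Lambda$ is Koszul.
 By Lemma, the modules in the second and third lines have
regularity $\le1$ over it.
 For any $\nu\ot\Lambda$-module $Y$ there is an exact sequence
$$
 0\rarrow Y(1)\rarrow(\nu\ot\Lambda)\ot_\nu Y\rarrow Y\rarrow0.
$$
 Induction on the homological degree gives
$\reg_{\nu\ot\Lambda}Y\le\reg_\nu Y$, which settles the first line.
 Thus $\gr R$ has regularity $\le1$ over $\gr^0R$.
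 By the second result quoted above, the algebra $\gr R$ is Koszul.

 In each internal degree, the bar-complex of $R$ has a finite filtration
whose associated graded complex is the bar-complex of $\gr R$.
 Hence $R$ is Koszul as well.
\end{proof}

\end{document}
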